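\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[A short proof of the uniform LSI for the canonical ensemble]{A short proof of the uniform LSI for the canonical ensemble on the 1d-lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon and Menz proved a logarithmic Sobolev inequality (LSI) for the canonical ensemble of a chain of unbounded spins with quadratic, finite-range interaction of any strength. The constant is uniform in the system size, the mean spin and the external field. We give a short, self-contained proof of their theorem. The key step bounds the canonical ensemble pointwise by a marginal of the grand canonical ensemble, using only Taylor's formula and Jensen's inequality. This carries covariance bounds from one ensemble to the other, and the heat flow turns them into the LSI. No local limit theorem, coarse-grained Hamiltonian or decay of correlations in the canonical ensemble is needed.
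\end{abstract}

\maketitle

\section*{Introduction}

This article is about a chain of real-valued spins $x_1,\dots,x_N$. Its Hamiltonian $H$ is the sum of non-convex single-site potentials, an external field, and a quadratic interaction of finite range that need not be small. Two measures are attached to $H$. The grand canonical ensemble (gce) has density proportional to $\exp(\sigma\sum_i x_i-H(x))$ on $\R^N$. The canonical ensemble (ce) is the gce conditioned on $\frac1N\sum_i x_i=m$.

The logarithmic Sobolev inequality (LSI) of Gross~\cite{Gro75} measures how fast the associated diffusion relaxes to equilibrium. For the gce in one dimension, an LSI that is uniform in $N$ goes back to Zegarlinski~\cite{Zeg96}. The ce is harder, because the constraint couples all spins. For discrete spins under a mixing condition it was treated in~\cite{LY93,Yau96,CMR02}. For unbounded spins, the case without interaction was settled in~\cite{LPY02,Cha03,GOVW09,MO13} and the case of weak interaction in~\cite{Men11}. Strong interaction was reached by Kwon and Menz~\cite{KM20}. They combine Zegarlinski's block decomposition, the two-scale approach and the Otto--Reznikoff criterion~\cite{OR07}. They also rely on two companion papers, which supply a local Cram\'er theorem~\cite{KM18} and the decay of correlations in the ce~\cite{KM19}.

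We prove the theorem of~\cite{KM20} again (see Theorem~\ref{t_main}), in three steps.
\begin{enumerate}
\item The covariance matrix of the gce is bounded, uniformly in the external field.
\item For a suitable $\sigma$, the ce is at most a constant times the orthogonal projection of the gce onto the constraint hyperplane. So its covariance matrix is bounded too.
\item These bounds persist when a term $\frac t2|x|^2-h\cdot x$ is added to $H$. The heat flow then gives the LSI.
\end{enumerate}
All three steps are proved in full. The only outside results we use for Theorem~\ref{t_main} are the textbook facts in Appendix~\ref{a_criteria}.

The conclusion of the first step is classical~\cite{Zeg96,MN14}, and we include a short proof. The third step is a known method. It uses the transport map of Kim and Milman~\cite{KiMi12}, estimated through covariances as by Mikulincer and Shenfeld~\cite{MS23}. Closely related criteria come from the Polchinski equation~\cite{BB21} and from stochastic localization~\cite{CE22}. Bauerschmidt, Bodineau and Dagallier~\cite{BBD23} applied such a criterion to the canonical Ising model, under a spectral condition or an assumed covariance bound for the ce.

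Our contribution is the second step, which supplies this covariance bound for continuous spins. The closest earlier work we know is that of Barthe and Milman~\cite{BM13}. They also compare the two ensembles by expanding $H$ in the direction $(1,\dots,1)$. They thicken the ce to a slab, control its normalization by a Berry--Esseen theorem, and transfer the LSI itself, which requires the non-convexity and the interaction to be small. We transfer only covariances. For that a one-sided bound is enough, and it needs neither smallness nor a limit theorem.

The second and third steps do not see the lattice (see Theorem~\ref{t_transfer}). As a by-product we obtain the uniform LSI for algebraically decaying interactions, which was asked for in~\cite{KM20} (see Corollary~\ref{c_infinite}). Two questions are left open by our method:
\begin{itemize}
\item The second step needs an upper bound on $\Hess H$. Can it be adapted to the super-quadratic potentials of~\cite{MO13}?
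\item Does it have an analogue for discrete spins? This would bear on the question in~\cite{BBD23} of whether spatial mixing implies their covariance condition.
\end{itemize}

Section~\ref{s_setting} contains the setting and the results, and Section~\ref{s_aux} two elementary lemmas. In Section~\ref{s_proof} we formulate the three steps as propositions and deduce the results from them. The propositions are proved in Sections~\ref{s_gce}, \ref{s_ce} and~\ref{s_flow}.

\section*{Conventions and Notation}

\begin{itemize}
\item We write $[N]=\{1,\dots,N\}$, and $x^B=(x_i)_{i\in B}$ for $B\subset[N]$.
\item $|\cdot|$ is the Euclidean norm, $|\cdot|_1$ the $\ell^1$-norm and $\|\cdot\|$ the operator norm.
\item Symmetric matrices are compared as quadratic forms, and a number $c$ stands for $c\Id$.
\item $\Cov(\mu)$ is the covariance matrix of $\mu$. Thus $\Cov(\mu)\le\chi$ means that $\var_\mu(a\cdot x)\le\chi|a|^2$ for all vectors $a$.
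\item $Z$ is a normalizing constant whose value may change. Measures and their densities share the same symbol.
\end{itemize}

\section{Setting and main results}\label{s_setting}

We consider the Hamiltonian
\begin{equation}\label{e_H}
H(x)=\frac12\,x\cdot Mx+s\cdot x+\sum_{i=1}^N\psi_b(x_i),\qquad x\in\R^N .
\end{equation}
The external field $s\in\R^N$ is arbitrary, and it also accounts for boundary values. We fix $R\in\mathbb N$ and $0<\delta\le K$, and assume:
\begin{itemize}
\item[(A1)] $\psi_b\in C^2(\R)$ satisfies $|\psi_b'|\le K$ and $|\psi_b''|\le K$.
\item[(A2)] $M$ is symmetric, and $M_{ij}=0$ whenever $|i-j|>R$.
\item[(A3)] $\delta\le M\le K$.
\end{itemize}

\begin{remark}\label{r_setting}
This contains the setting of~\cite{KM20}. There $\psi_b,\psi_b',\psi_b''$ are bounded, (A2) holds, and
\begin{equation}\label{e_dominant}
\sum_{j\ne i}|M_{ij}|+\delta\le M_{ii}=1\qquad\text{for all } i .
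\end{equation}
By Gershgorin's theorem, \eqref{e_dominant} gives $\delta\le M\le2$. So (A1)--(A3) hold with $K=\max\{2,\sup|\psi_b'|,\sup|\psi_b''|\}$. Continuity of $\psi_b''$ is no restriction, since mollifying $\psi_b$ does not increase $K$.
\end{remark}

\begin{definition}
For $\sigma\in\R$, the gce of a Hamiltonian $H$ is the probability measure
\[
\mu^\sigma(dx)=\frac1Z\exp\Big(\sigma\sum_{i=1}^Nx_i-H(x)\Big)\,dx\qquad\text{on }\R^N .
\]
For $N\ge2$ and $m\in\R$, the ce of $H$ is the probability measure
\[
\mu_m(dy)=\frac1Z\,e^{-H(y)}\,dy\qquad\text{on }X_{N,m}=\Big\{y\in\R^N:\ \frac1N\sum_{i=1}^Ny_i=m\Big\},
\]
where $dy$ is the $(N-1)$-dimensional Hausdorff measure. The hyperplane $X_{N,m}$ carries the Euclidean structure of $\R^N$.
\end{definition}

\begin{definition}
A probability measure $\mu$ on a Euclidean space satisfies LSI$(\varrho)$ if
\begin{equation}\label{e_lsi}
\Ent_\mu(f):=\int f\ln f\,d\mu-\int f\,d\mu\,\ln\int f\,d\mu\ \le\ \frac1{2\varrho}\int\frac{|\nabla f|^2}{f}\,d\mu
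\end{equation}
for every locally Lipschitz $f\ge0$ in $L^1(\mu)$.
\end{definition}

By Remark~\ref{r_setting}, the following statement contains the main theorem of~\cite{KM20}.

\begin{theorem}\label{t_main}
Assume (A1)--(A3). Then the ce $\mu_m$ of the Hamiltonian~\eqref{e_H} satisfies LSI$(\varrho)$ with $\varrho>0$ depending only on $\delta$, $K$ and $R$. In particular, $\varrho$ does not depend on $N$, $s$ or $m$.
\end{theorem}

We deduce it from a general passage from the gce to the ce. Call a Hamiltonian $H\in C^2(\R^N)$ \emph{$L$-smooth} if
\[
-L\le\Hess H\le L\qquad\text{and}\qquad\liminf_{|x|\to\infty}H(x)/|x|^2>0 .
\]
The second condition only serves to make integrals converge. For $t\ge0$ and $h\in\R^N$ we set
\[
H_{t,h}(x)=H(x)+\frac t2|x|^2-h\cdot x .
\]

\begin{theorem}\label{t_transfer}
Let $H$ be $L$-smooth. Assume that $\Cov\big(\frac1Ze^{-H_{t,h}}dx\big)\le\chi$ for all $t\in[0,2L]$ and $h\in\R^N$. Then for every $m$ the ce of $H$ satisfies LSI$(\varrho)$ with $\varrho>0$ depending only on $L$ and $\chi$.
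\end{theorem}

The next statement plays no role in the proof of Theorem~\ref{t_main}. It is the only place where we quote a result on spin systems.

\begin{corollary}\label{c_infinite}
Let $H$ be given by~\eqref{e_H} with $\psi_b\in C^2(\R)$ and $\psi_b,\psi_b',\psi_b''$ bounded. Let $M$ be symmetric and satisfy~\eqref{e_dominant}. In place of finite range, assume that $|M_{ij}|\le C(1+|i-j|)^{-2-\alpha}$ for some $C,\alpha>0$. Then the ce satisfies an LSI with a constant independent of $N$, $s$ and $m$.
\end{corollary}

\section{Auxiliary Lemmas}\label{s_aux}

Both lemmas are known, and they are used only in Section~\ref{s_gce}. The first is a smoothing trick attributed to Miclo (cf.~\cite{BGMZ18}).

\begin{lemma}\label{l_lipschitz}
Let $\gamma$ be a non-degenerate Gaussian measure on $\R^d$ with $\Cov(\gamma)\le1/\delta$, and let $U:\R^d\to\R$ be $\ell$-Lipschitz. Then $\frac1Ze^{-U}\gamma$ satisfies LSI$(\varrho)$ with $\varrho=\frac\delta2\exp(-4\ell^2\sqrt d/\delta)$.
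\end{lemma}

\begin{proof}
Let $G$ be a standard Gaussian vector, $\lambda=2\ell/\delta$ and $\tilde U(y)=\E\,U(y+\lambda G)$. Then $|\tilde U-U|\le\ell\lambda\sqrt d$. For a unit vector $v$, Gaussian integration by parts gives
\[
|\partial_v^2\tilde U(y)|=\frac1\lambda\,\big|\E\big[\partial_vU(y+\lambda G)\;v\cdot G\big]\big|\le\frac\ell\lambda=\frac\delta2 .
\]
So $\frac1Ze^{-\tilde U}\gamma$ satisfies LSI$(\delta/2)$ by Theorem~\ref{a_BE}. Now apply Theorem~\ref{a_HS} to the bounded perturbation $U-\tilde U$.
\end{proof}

The second is a weak form of the decay of inverses of band matrices~\cite{DMS84}.

\begin{lemma}\label{l_band}
Under (A2) and (A3) there is $C_1=C_1(\delta,K,R)$ such that $|M^{-1}v|_1\le C_1|v|_1$ for all $v\in\R^N$.
\end{lemma}

\begin{proof}
It suffices to consider a coordinate vector $v$. Let $Q=\Id-M/K$, so that $\|Q\|\le1-\delta/K$ and $M^{-1}=K^{-1}\sum_{n\ge0}Q^n$. The vector $Q^nv$ has at most $2nR+1$ non-zero entries. Hence
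\[
|M^{-1}v|_1\le\frac1K\sum_{n\ge0}\sqrt{2nR+1}\,\Big(1-\frac\delta K\Big)^n=:C_1.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t_main}}\label{s_proof}

Each of the three steps from the introduction is one proposition. Only the first uses that the lattice is one-dimensional.

\begin{proposition}\label{p_gce}
Assume (A1)--(A3). Then the gce of the Hamiltonian~\eqref{e_H} satisfies $\Cov(\mu^\sigma)\le\chi$ with $\chi$ depending only on $\delta$, $K$ and $R$.
\end{proposition}

The second carries a covariance bound over to the ce.

\begin{proposition}\label{p_ce}
Let $H$ be $L$-smooth and assume that $\Cov(\mu^\sigma)\le\chi$ for all $\sigma\in\R$. Then $\Cov(\mu_m)\le\chi\,e^{L\chi-1}$ for all $m\in\R$.
\end{proposition}

The third turns covariance bounds into an LSI.

\begin{proposition}\label{p_flow}
Let $L>0$ and $\chi\ge1/L$. Let $\nu=e^{-V}dx$ be a probability measure on a Euclidean space $E$, with $V\in C^2(E)$ and $\Hess V\ge-L$. Assume that the measures
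\[
\nu_{t,h}(dx)=\frac1Z\exp\Big(h\cdot x-\frac t2|x|^2\Big)\nu(dx)
\]
satisfy $\Cov(\nu_{t,h})\le\chi$ for all $0<t\le2L$ and $h\in E$. Then $\nu$ satisfies LSI$(\varrho)$ with $\varrho=\frac1{4\chi}\exp(-8L^2\chi^2)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t_transfer}]
For $t\in[0,2L]$ the Hamiltonian $H_{t,h}$ is $3L$-smooth. All its gces have covariance at most $\chi$, because $\sigma$ can be absorbed into $h$. By Proposition~\ref{p_ce}, its ce has covariance at most $\chi':=\max\{\chi e^{3L\chi-1},1/L\}$.

Identify $X_{N,m}$ with $E=X_{N,0}$ by the translation along $(m,\dots,m)$, and let $\nu$ be the ce of $H$. Its potential is a restriction of $H$ plus a constant, so its Hessian is at least $-L$. Moreover $\nu_{t,h}$ is the ce of $H_{t,h}$. Hence Proposition~\ref{p_flow} applies with $\chi'$ in place of $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
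The Hamiltonian~\eqref{e_H} is $L$-smooth with $L=2K$. For $t\in[0,2L]$, the Hamiltonian $H_{t,h}$ is again of the form~\eqref{e_H}, with matrix $M+t$ and field $s-h$. It satisfies (A1)--(A3) with $5K$ in place of $K$. So Proposition~\ref{p_gce} provides the hypothesis of Theorem~\ref{t_transfer}, with $\chi$ depending only on $\delta$, $K$ and $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c_infinite}]
Menz and Nittka~\cite[Theorem~1.4 and Remark~1.5]{MN14} show that, under these assumptions, the gce satisfies $|\cov(x_i,x_j)|\le C'(1+|i-j|)^{-2}$. The constant $C'$ does not depend on $N$, nor on convex functions added to the single-site potentials, such as $\frac t2x_i^2+(s_i-h_i)x_i$. Summing over $j$ gives the hypothesis of Theorem~\ref{t_transfer}, where $L=2+\sup|\psi_b''|$.
\end{proof}

\section{Proof of Proposition~\ref{p_gce}}\label{s_gce}

We absorb $\sigma$ into $s$ and let $X$ be a random vector with law $\frac1Ze^{-H}dx$. We will cut $X$ into blocks of length $R$, which form a Markov chain, and show that each step of this chain contracts variances. The input is a Poincar\'e inequality for one block.

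\begin{lemma}\label{l_block}
There is $C_0=C_0(\delta,K,R)$ such that for all $B\subset[N]$ with at most $R$ sites and all Lipschitz functions $g:\R^B\to\R$,
\[
\var g(X^B)\le C_0\,\E|\nabla g(X^B)|^2 .
\]
\end{lemma}

\begin{proof}
Let $G$ be the Gaussian vector with density $\frac1Z\exp(-\frac12x\cdot Mx-s\cdot x)$. Its covariance $\Sigma=M^{-1}$ satisfies $1/K\le\Sigma\le1/\delta$, and so does the covariance $\Sigma_{BB}$ of $G^B$. Let $T=\Sigma_{[N]B}\Sigma_{BB}^{-1}$. Then $\xi=G-TG^B$ is uncorrelated with $G^B$, hence independent of it.

Put $\Psi(x)=\sum_i\psi_b(x_i)$. The law of $X$ has density $\frac1Ze^{-\Psi}$ with respect to the law of $G=TG^B+\xi$. Therefore the law of $X^B$ has density $\frac1Ze^{-U}$ with respect to the law of $G^B$, where
\[
U(y)=-\ln\E\exp\big(-\Psi(Ty+\xi)\big).
\]
Since $|\Psi(x)-\Psi(x')|\le K|x-x'|_1$, Lemma~\ref{l_band} gives
\[
|U(y)-U(y')|\le K|T(y-y')|_1\le KC_1\big|\Sigma_{BB}^{-1}(y-y')\big|_1\le K^2C_1\sqrt R\,|y-y'| .
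\]
The claim follows from Lemma~\ref{l_lipschitz} with $d\le R$ and from Theorem~\ref{a_PI}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_gce}]
Split $[N]$ into consecutive intervals $B_1,\dots,B_n$ of length $R$, the last one possibly shorter. Let $Y_k=X^{B_k}$ and $M_k=(M_{ij})_{i\in B_k,\,j\in B_{k+1}}$, so that $\|M_k\|\le K$. By (A2), only neighboring blocks interact. Hence the law of $(Y_{k+1},\dots,Y_n)$ given $Y_1,\dots,Y_k$ depends only on $y=Y_k$, and $y$ enters its Hamiltonian only through the term $y\cdot M_kY_{k+1}$. In particular $(Y_k)$ is a Markov chain. This conditional Hamiltonian is again of the form~\eqref{e_H}, with a principal submatrix of $M$ and another field. So Lemma~\ref{l_block} holds for the conditional law with the same $C_0$.

Let $f$ be bounded and measurable, and let $g(y)=\E[f(Y_{k+1})\mid Y_k=y]$. Differentiating under the integral, we get for a unit vector $v$
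\[
\partial_vg(y)=-\cov\big(f(Y_{k+1}),\,v\cdot M_kY_{k+1}\ \big|\ Y_k=y\big).
\]
By Lemma~\ref{l_block}, the conditional variance of $v\cdot M_kY_{k+1}$ is at most $C_0K^2$. So the Cauchy--Schwarz inequality yields
\[
|\nabla g(y)|^2\le C_0K^2\var\big(f(Y_{k+1})\mid Y_k=y\big).
\]
Now we apply Lemma~\ref{l_block} to $Y_k$ and use the law of total variance:
\[
\var g(Y_k)\le C_0^2K^2\,\E\var\big(f(Y_{k+1})\mid Y_k\big)=C_0^2K^2\big(\var f(Y_{k+1})-\var g(Y_k)\big).
\]
Rearranging, we obtain
\begin{equation}\label{e_contraction}
\var\E[f(Y_{k+1})\mid Y_k]\le\theta^2\var f(Y_{k+1}),\qquad\theta^2:=\frac{C_0^2K^2}{1+C_0^2K^2}<1 .
\end{equation}
By density, \eqref{e_contraction} holds for all square-integrable $f(Y_{k+1})$.

Let $a\in\R^N$ and $a_k=a^{B_k}$. Lemma~\ref{l_block} gives $\var(a_k\cdot Y_k)\le C_0|a_k|^2$. For $j\le k$ we iterate~\eqref{e_contraction} along the Markov chain and find
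\[
|\cov(a_j\cdot Y_j,\,a_k\cdot Y_k)|=\big|\cov\big(a_j\cdot Y_j,\,\E[a_k\cdot Y_k\mid Y_j]\big)\big|\le C_0\,\theta^{k-j}|a_j||a_k| .
\]
Summing over all pairs of blocks gives $\var(a\cdot X)\le C_0\frac{1+\theta}{1-\theta}|a|^2$.
\end{proof}

\begin{remark}
Writing the gradient of a conditional expectation as a covariance is a standard device (cf.~\cite{OR07,GOVW09}). Estimate~\eqref{e_contraction} bounds the maximal correlation of neighboring blocks. For a bound of this type under additive Gaussian noise, see~\cite{KO24}.
\end{remark}

\section{Proof of Proposition~\ref{p_ce}}\label{s_ce}

Fix $m$ and let $e=N^{-1/2}(1,\dots,1)$ be the unit normal of $X_{N,m}$. We write points of $\R^N$ as
\[
x=y+re,\qquad y\in X_{N,m},\quad r\in\R,\qquad\text{so that }dx=dy\,dr .
\]
The function $\lambda\mapsto\int e^{\lambda r-H(x)}dx$ is smooth and tends to infinity as $\lambda\to\pm\infty$. At a minimum point $\lambda$, the variable $r$ has mean zero under $\frac1Ze^{\lambda r-H}dx$, which is the gce with $\sigma=\lambda/\sqrt N$. Adding an affine function of $r$ to $H$ changes neither $\Hess H$ nor $\mu_m$. We may therefore assume that $\mu=e^{-H}dx$ is a probability measure with $\Cov(\mu)\le\chi$ and $\int r\,d\mu=0$. Then
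\begin{equation}\label{e_moments}
\int r^2\,d\mu\le\chi\qquad\text{and}\qquad\int r\,\partial_eH\,d\mu=1 .
\end{equation}
The identity is an integration by parts in $r$. It is justified because $\nabla H$ grows at most linearly and $\mu$ has Gaussian tails.

Let $\bar\mu(y)=\int e^{-H(y+re)}dr$ be the density of $y$ under $\mu$. The next lemma is the heart of the article.

\begin{lemma}\label{l_domination}
For all $y\in X_{N,m}$ we have $\mu_m(y)\le e^{L\chi-1}\,\bar\mu(y)$.
\end{lemma}

\begin{proof}
By definition $\mu_m(y)=e^{-H(y)}/Z_m$ with $Z_m=\int_{X_{N,m}}e^{-H(y)}dy$. We use Taylor's formula on the segment from $y$ to $x=y+re$, once at each end point.

Expanding at $y$ gives $H(x)\le H(y)+r\,\partial_eH(y)+\frac L2r^2$. Hence
\begin{equation}\label{e_numerator}
\bar\mu(y)\ge e^{-H(y)}\int e^{-r\,\partial_eH(y)-\frac L2r^2}\,dr\ge\sqrt{\frac{2\pi}L}\;e^{-H(y)} .
\end{equation}
Expanding at $x$ gives $H(y)\le H(x)-r\,\partial_eH(x)+\frac L2r^2$. Hence, by Jensen's inequality and~\eqref{e_moments},
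\begin{equation}\label{e_denominator}
\sqrt{\frac{2\pi}L}\;Z_m=\iint e^{-H(y)-\frac L2r^2}\,dy\,dr\ge\int e^{\,r\,\partial_eH(x)-Lr^2}\,\mu(dx)\ge e^{1-L\chi}.
\end{equation}
Multiplying \eqref{e_numerator} and~\eqref{e_denominator} gives $Z_m\,\bar\mu(y)\ge e^{1-L\chi}e^{-H(y)}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_ce}]
Since $e\cdot y$ is constant on $X_{N,m}$, it suffices to bound $\var_{\mu_m}(a\cdot y)$ for $a\perp e$. For such $a$ we have $a\cdot x=a\cdot y$. With $b=\int a\cdot x\,d\mu$, Lemma~\ref{l_domination} gives
\[
\var_{\mu_m}(a\cdot y)\le\int(a\cdot y-b)^2\,d\mu_m\le e^{L\chi-1}\int(a\cdot y-b)^2\,d\bar\mu=e^{L\chi-1}\var_\mu(a\cdot x).
\]
The right-hand side is at most $\chi e^{L\chi-1}|a|^2$.
\end{proof}

\section{Proof of Proposition~\ref{p_flow}}\label{s_flow}

We follow~\cite{KiMi12,MS23}. We run the heat flow until $\nu$ has become strongly log-concave, and then return along a Lipschitz map. For $\tau>0$ let
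\[
p_\tau(z)=(2\pi\tau)^{-\frac12\dim E}\int e^{-\frac{|z-x|^2}{2\tau}}\,\nu(dx),
\]
and set $T=2\chi$ and $\Lambda=4L^2\chi$.

\begin{lemma}\label{l_hessian}
For all $\tau>0$ we have $-1/\tau\le\Hess\ln p_\tau\le\Lambda$. Moreover $\Hess\ln p_T\le-1/(4\chi)$.
\end{lemma}

\begin{proof}
Differentiating twice gives
\begin{equation}\label{e_hessian}
\Hess\ln p_\tau(z)=\frac1{\tau^2}\Cov(\nu_{1/\tau,\,z/\tau})-\frac1\tau ,
\end{equation}
which implies the lower bound.

Let $\tau\le1/(2L)$. The potential of $\nu_{1/\tau,z/\tau}$ has Hessian at least $1/\tau-L>0$. By Theorems~\ref{a_BE} and~\ref{a_PI}, its covariance is at most $\tau/(1-L\tau)$. So \eqref{e_hessian} is at most $L/(1-L\tau)\le2L\le\Lambda$.

Let $\tau\ge1/(2L)$. By assumption, \eqref{e_hessian} is at most $\chi/\tau^2-1/\tau$. This is at most $\Lambda$, and it equals $-1/(4\chi)$ at $\tau=T\ge2/L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_flow}]
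Fix $0<\varepsilon<T$ and let $v_\tau=-\frac12\nabla\ln p_\tau$. This vector field is smooth on $[\varepsilon,T]\times E$. By Lemma~\ref{l_hessian} it is globally Lipschitz in space, uniformly in $\tau\in[\varepsilon,T]$. Hence the equation
\[
\partial_\tau S_\tau=v_\tau\circ S_\tau,\qquad S_\varepsilon=\Id,
\]
defines diffeomorphisms $S_\tau$ of $E$. The heat equation $\partial_\tau p_\tau=\frac12\Delta p_\tau$ can be written as $\partial_\tau p_\tau+\operatorname{div}(p_\tau v_\tau)=0$. So $(p_\tau\circ S_\tau)\det DS_\tau$ does not depend on $\tau$, which means that $S_T$ pushes $p_\varepsilon$ forward to $p_T$.

For $z,w\in E$ let $w_\tau=DS_\tau(z)w$. By Lemma~\ref{l_hessian},
\[
\partial_\tau|w_\tau|^2=-w_\tau\cdot\Hess\ln p_\tau(S_\tau(z))\,w_\tau\ge-\Lambda|w_\tau|^2 .
\]
Thus $|w_T|^2\ge e^{-\Lambda T}|w|^2$. The inverse $\Phi=S_T^{-1}$ therefore satisfies $\|D\Phi\|^2\le e^{\Lambda T}$, and it pushes $p_T$ forward to $p_\varepsilon$.

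By Lemma~\ref{l_hessian} and Theorem~\ref{a_BE}, the measure $p_T$ satisfies LSI$(1/(4\chi))$. Let $f$ be smooth, positive, and constant outside a compact set. Then
\[
\Ent_{p_\varepsilon}(f)=\Ent_{p_T}(f\circ\Phi)\le2\chi\int\frac{|\nabla(f\circ\Phi)|^2}{f\circ\Phi}\,p_T\,dz\le2\chi\,e^{\Lambda T}\int\frac{|\nabla f|^2}{f}\,p_\varepsilon\,dz .
\]
The functions $f$, $f\ln f$ and $|\nabla f|^2/f$ are bounded and continuous, and $p_\varepsilon\to\nu$ weakly as $\varepsilon\to0$. Hence $\nu$ satisfies~\eqref{e_lsi} for such $f$, with $\varrho=e^{-\Lambda T}/(4\chi)$. Because $\nu$ has a continuous, positive density, the usual approximation extends this to all admissible $f$: replace $f$ by $\min\{f,n\}+1/n$, cut off to a constant at infinity, and mollify.
\end{proof}

\appendix
\section{Criteria for the logarithmic Sobolev inequality}\label{a_criteria}

The following three facts about probability measures on a Euclidean space can be found in~\cite{BGL14}.

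\begin{theorem}[Bakry--\'Emery~\cite{BE85}]\label{a_BE}
If $V\in C^2$ and $\Hess V\ge\varrho>0$, then $\frac1Ze^{-V}dx$ satisfies LSI$(\varrho)$.
\end{theorem}

\begin{theorem}[Holley--Stroock~\cite{HS87}]\label{a_HS}
If $\mu$ satisfies LSI$(\varrho)$ and $W$ is bounded, then $\frac1Ze^{-W}\mu$ satisfies LSI$(\varrho\,e^{\inf W-\sup W})$.
\end{theorem}

\begin{theorem}[Poincar\'e inequality]\label{a_PI}
If $\mu$ satisfies LSI$(\varrho)$, then $\var_\mu(g)\le\frac1\varrho\int|\nabla g|^2d\mu$ for all Lipschitz functions $g$. In particular $\Cov(\mu)\le1/\varrho$.
\end{theorem}

\begin{thebibliography}{GOVW09}

\bibitem[BB21]{BB21}
R.~Bauerschmidt and T.~Bodineau.
Log-Sobolev inequality for the continuum sine-Gordon model.
{\em Comm. Pure Appl. Math.}, 74(10):2064--2113, 2021.

\bibitem[BBD23]{BBD23}
R.~Bauerschmidt, T.~Bodineau, and B.~Dagallier.
Kawasaki dynamics beyond the uniqueness threshold.
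arXiv:2310.04609.

\bibitem[BE85]{BE85}
D.~Bakry and M.~\'Emery.
Diffusions hypercontractives.
In {\em S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, pages 177--206. Springer, 1985.

\bibitem[BGL14]{BGL14}
D.~Bakry, I.~Gentil, and M.~Ledoux.
{\em Analysis and geometry of Markov diffusion operators}.
Springer, 2014.

\bibitem[BGMZ18]{BGMZ18}
J.-B. Bardet, N.~Gozlan, F.~Malrieu, and P.-A. Zitt.
Functional inequalities for Gaussian convolutions of compactly supported measures: explicit bounds and dimension dependence.
{\em Bernoulli}, 24(1):333--353, 2018.

\bibitem[BM13]{BM13}
F.~Barthe and E.~Milman.
Transference principles for log-Sobolev and spectral-gap with applications to conservative spin systems.
{\em Comm. Math. Phys.}, 323(2):575--625, 2013.

\bibitem[CE22]{CE22}
Y.~Chen and R.~Eldan.
Localization schemes: a framework for proving mixing bounds for Markov chains.
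arXiv:2203.04163.

\bibitem[Cha03]{Cha03}
D.~Chafa\"{\i}.
Glauber versus Kawasaki for spectral gap and logarithmic Sobolev inequalities of some unbounded conservative spin systems.
{\em Markov Process. Related Fields}, 9(3):341--362, 2003.

\bibitem[CMR02]{CMR02}
N.~Cancrini, F.~Martinelli, and C.~Roberto.
The logarithmic Sobolev constant of Kawasaki dynamics under a mixing condition revisited.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 38(4):385--436, 2002.

\bibitem[DMS84]{DMS84}
S.~Demko, W.~F. Moss, and P.~W. Smith.
Decay rates for inverses of band matrices.
{\em Math. Comp.}, 43(168):491--499, 1984.

\bibitem[GOVW09]{GOVW09}
N.~Grunewald, F.~Otto, C.~Villani, and M.~G. Westdickenberg.
A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 45(2):302--351, 2009.

\bibitem[Gro75]{Gro75}
L.~Gross.
Logarithmic Sobolev inequalities.
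{\em Amer. J. Math.}, 97:1061--1083, 1975.

\bibitem[HS87]{HS87}
R.~Holley and D.~Stroock.
Logarithmic Sobolev inequalities and stochastic Ising models.
{\em J. Stat. Phys.}, 46(5--6):1159--1194, 1987.

\bibitem[KiMi12]{KiMi12}
Y.-H. Kim and E.~Milman.
A generalization of Caffarelli's contraction theorem via (reverse) heat flow.
{\em Math. Ann.}, 354(3):827--862, 2012.

\bibitem[KM18]{KM18}
Y.~Kwon and G.~Menz.
Strict convexity of the free energy of the canonical ensemble under decay of correlations.
{\em J. Stat. Phys.}, 2018.

\bibitem[KM19]{KM19}
Y.~Kwon and G.~Menz.
Decay of correlations and uniqueness of the infinite-volume Gibbs measure of the canonical ensemble of 1d-lattice systems.
{\em J. Stat. Phys.}, 176(4):836--872, 2019.

\bibitem[KM20]{KM20}
Y.~Kwon and G.~Menz.
Uniform LSI for the canonical ensemble on the 1D-lattice with strong, finite-range interaction.
{\em ESAIM Probab. Stat.}, 24:341--373, 2020. arXiv:1807.04333.

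\bibitem[KO24]{KO24}
B.~Klartag and O.~Ordentlich.
The strong data processing inequality under the heat flow.
arXiv:2406.03427.

\bibitem[LPY02]{LPY02}
C.~Landim, G.~Panizo, and H.~T. Yau.
Spectral gap and logarithmic Sobolev inequality for unbounded conservative spin systems.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 38(5):739--777, 2002.

\bibitem[LY93]{LY93}
S.~L. Lu and H.~T. Yau.
Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics.
{\em Comm. Math. Phys.}, 156(2):399--433, 1993.

\bibitem[Men11]{Men11}
G.~Menz.
LSI for Kawasaki dynamics with weak interaction.
{\em Comm. Math. Phys.}, 307(3):817--860, 2011.

\bibitem[MN14]{MN14}
G.~Menz and R.~Nittka.
Decay of correlations in 1D lattice systems of continuous spins and long-range interaction.
{\em J. Stat. Phys.}, 156(2):239--267, 2014. Numbering as in arXiv:1309.0857.

\bibitem[MO13]{MO13}
G.~Menz and F.~Otto.
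Uniform logarithmic Sobolev inequalities for conservative spin systems with super-quadratic single-site potential.
{\em Ann. Probab.}, 41(3B):2182--2224, 2013.

\bibitem[MS23]{MS23}
D.~Mikulincer and Y.~Shenfeld.
On the Lipschitz properties of transportation along heat flows.
In {\em Geometric Aspects of Functional Analysis}, Lecture Notes in Math. Springer, 2023. arXiv:2201.01382.

\bibitem[OR07]{OR07}
F.~Otto and M.~G. Reznikoff.
A new criterion for the logarithmic Sobolev inequality and two applications.
{\em J. Funct. Anal.}, 243(1):121--157, 2007.

\bibitem[Yau96]{Yau96}
H.~T. Yau.
Logarithmic Sobolev inequality for lattice gases with mixing conditions.
{\em Comm. Math. Phys.}, 181(2):367--408, 1996.

\bibitem[Zeg96]{Zeg96}
B.~Zegarlinski.
The strong decay to equilibrium for the stochastic dynamics of unbounded spin systems on a lattice.
{\em Comm. Math. Phys.}, 175(2):401--432, 1996.

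\end{thebibliography}

\end{document}
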